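# State Complexity of Plurality in Population Protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breitkopf, Dallot, El-Hayek and Schmid recently gave a population protocol with $O(k^3)$ states for the *plurality* problem, in which anonymous agents must agree on the most frequent of $k$ input colours. The known lower bound is $\Omega(k^2)$, and they suggest that it is the one to be improved. In this paper we show that it is tight. We give a protocol with $O(k^2)$ states that needs no initial leader, is correct for every population size, handles ties, and works under adversarial scheduling. Its core identifies all most frequent colours with only $O(k)$ states. The construction adapts the local cancellation technique that Czerner, Guttenberg, Helfrich and Esparza used to decide majority on bounded-degree networks.

## 1 Introduction

Molecules, cells and cheap sensors have no identifiers, little memory, and no control over whom they meet. Population protocols [1] model them as identical finite-state agents that interact in pairs. A central resource in this model is the number of states, which in a chemical implementation is the number of species.

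In the *plurality* (or *relative majority*) problem, every agent starts with one of $k$ colours, and all agents must eventually output the most frequent one. A single protocol must be correct for all population sizes and on all fair runs. Two notions of fairness are in use:

- *Adversarial* scheduling, also called weak fairness, only guarantees that any two agents meet infinitely often.
- *Pseudo-stochastic* scheduling guarantees that every finite sequence of meetings occurs infinitely often.

For $k=2$, four states suffice [8]. For general $k$, Salehkaleybar, Sharif-Nassab and Golestani used $O(k2^k)$ states [11]. Polynomial bounds were found by Gąsieniec et al. [9] and by Natale and Ramezani [10], who also proved a lower bound of $\Omega(k^2)$. The best upper bound we know of is $O(k^3)$, due to Breitkopf et al. [4]. They leave the gap open, report that two different approaches met a barrier at $k^3$, and propose strengthening the lower bound.

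We close the gap from the other side. Call a colour a *winner* if no colour is more frequent.

**Theorem 1.1.** *For every $k\ge2$ there is a silent protocol with fewer than $15000\,k^2$ states in which, under adversarial scheduling, all agents eventually output the least winner. Hence the state complexity of plurality is $\Theta(k^2)$ under both notions of fairness.*

We have not optimised the constant, so the improvement over [4] is asymptotic. One factor $k$ is needed only because every agent must store the answer. If it is enough that each winner is announced by some agent, then $O(k)$ states suffice (Proposition 5.4). This is optimal, since the colours need distinct initial states.

Our starting point is the algorithm of Czerner et al. for majority on bounded-degree networks [7, Section 6.1]. There, agents hold bounded integer contributions and redistribute them while preserving their sum. Leaders watch for one of two outcomes: all contributions are small, or all are negative. We create a similar dichotomy at every node of a tournament tree. A small count fits into one agent and is compared directly. A large count is played against the neighbouring subtree by cancellation, until the remaining contributions have the same sign.

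The difficulty is that the tree must be stored by the agents themselves, and there may be far fewer agents than nodes. So we build a node only after one of its children has overflowed, and we let an agent at height $h$ store numbers up to $c_h=\Theta((h+1)^2)$. Because $\sum_h 1/c_h$ is small, we never run out of agents. Because $\sum_h c_h/2^h$ converges, the whole tree needs only $O(k)$ states.

**Related work.** Tournaments over the binary names of the colours were used in [9]. Computing a maximum by producing a sum and retracting the excess, and composing such computations through signed values, are techniques from chemical reaction networks [5, 6]. Packing values into few agents and electing leaders by elimination go back to [1]. Helper agents and a separate treatment of small inputs appear in the succinct protocols of [3]. Our contribution is the tree that grows on overflow, with height-dependent capacities, and the proof that the population can always hold it.

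Like [4, 9], we use the standard model, in which transitions may depend on the numbering of the colours. The $O(k^{11})$-state protocol of [10] needs no such numbering. Protocols that may fail with small probability can use $O(k+\log n)$ states for $n$ agents [2].

**Structure of the paper.** Section 2 defines the model and Section 3 recalls the lower bound. Section 4 introduces a way of composing protocols. Section 5 contains the construction, and Section 6 treats ties, arbitrary graphs and running time. We prove the central statements in the main text and the remaining ones in the appendix.

## 2 Preliminaries

We write $[k]:=\{1,\dots,k\}$ and $z^+:=\max(z,0)$.

**Protocols.** A *protocol* is a tuple $(Q,\iota,\delta)$, where $Q$ is a finite set of states, $\iota\colon[k]\to Q$ is an initialisation function, and $\delta\colon Q^2\to Q^2$ is a transition function. An *input* gives a colour to each of $n\ge2$ agents. Its *colour count* $x$ maps each colour $i$ to the number $x(i)$ of agents that carry it. We set $M:=\max_i x(i)$, so $i$ is a winner iff $x(i)=M$.

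**Schedules and runs.** A *configuration* assigns a state to each agent. Initially, agents of colour $i$ are in state $\iota(i)$. A *schedule* is an infinite sequence of ordered pairs of distinct agents, called initiator and responder. It induces a *run*, in which the pairs successively update their states by $\delta$.

A schedule and its run are *fair* if any two agents meet infinitely often, in either order. A schedule is *pseudo-stochastic* if every finite sequence of pairs occurs in it infinitely often as a block. Such schedules are fair. A protocol is *silent* if in every fair run the agents eventually stop changing their states.

**Plurality.** A protocol with an output function $Q\to[k]$ *solves plurality under adversarial scheduling* if, for every input with a unique winner and every fair run, all agents eventually output the winner forever. For *pseudo-stochastic scheduling* we require this only of pseudo-stochastic runs.

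## 3 Limitations

The quadratic lower bound is due to Natale and Ramezani [10]. For completeness, the appendix proves it for the weaker of our two requirements.

**Protocols cannot forget the colour count.** Intuitively, further agents may join the computation at any time and make any two colours compete for first place.

**Lemma 3.1.** *Let a protocol solve plurality under pseudo-stochastic scheduling. Two inputs of the same size with different colour counts cannot reach the same multiset of states.*

**Every output needs $k$ states.** The colour count must still be stored when all agents agree on the output. Counting configurations then gives the bound.

**Corollary 3.2.** *Every such protocol has at least $k^2$ states.*

## 4 Layers and Selectors

We build our protocol in *layers*. A layer adds a register to every agent. In each interaction the two registers are updated as a function of the states that the agents had before the interaction. Earlier layers do not read later ones. A layer *settles* in a run if its registers eventually stop changing.

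A *selector* is a layer that finds an agent with maximal *key*, where the key is a function from the states of the earlier layers to a totally ordered set. Its register is one bit, which says whether the agent is *selected*. Initially all agents are selected.

When two agents meet and at least one is selected, exactly one of them is selected afterwards. If their keys differ, it is the one with the larger key. Otherwise it is the one that was selected before, or the initiator if both were.

**Lemma 4.1.** *In every fair run in which the earlier layers settle, a selector settles with exactly one selected agent, and this agent has maximal key.*

## 5 Plurality with $O(k^2)$ States

The construction has three steps:

1. A tournament layer brings the input into a normal form.
2. A leader and a layer of marks identify the winners.
3. A speaker tells the least winner to all agents.

**Conventions and notation.** Let $H:=\lceil\log_2k\rceil$ and $K:=2^H<2k$. We use the complete binary tree with leaves $1,\dots,K$, and set $x(i):=0$ for $i>k$. The word *node* always refers to this tree. Leaves have height $0$. The *capacity* of a node $v$ of height $h$ is $c(v):=c_h$, where

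$$c_h:=8(h+1)(h+2)\quad\text{for }h<H,\qquad c_H:=16(H+1)(H+2).$$

Capacities increase with the height, and

$$\sum_{h=0}^H\frac1{c_h}<\frac18,\qquad c_H\ge2c_h\quad\text{for }h<H.\tag{1}$$

### 5.1 The Tournament

**States.** An agent is either *idle*, written $\circ$, or holds one of the following *tokens*.

- A *carry* $(v,w)$ at a node $v$, with an integer weight $0<|w|\le c(v)$. A carry is *waiting*, written $(v,w)$, or *ready*, written $(v,w)^\uparrow$. We write $(v,w)^*$ for either kind, and read $(v,0)$ as $\circ$.
- A *balance* $[v,d]$ at an inner node $v$, with an integer weight $|d|\le c(v)$. Here $d=0$ is allowed.

An agent of colour $i$ starts with the waiting carry $(i,1)$. Intuitively, carries transport the largest count of a subtree towards the root. The balances at a node store the difference between what it has received from its left and right children.

**Local cancellation.** Let $p$ denote the parent of $v$. Set $\sigma(v):=1$ if $v$ is a left child and $\sigma(v):=-1$ if it is a right child. The transitions are as follows.

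$$
\begin{array}{lll}
(v,w)^*,\ (v,w')^*\ \mapsto\ (v,w+w'),\ \circ & \text{if }|w+w'|\le c(v) & \langle\mathsf{pack}\rangle\\[3pt]
(v,w),\ (v,w')^*\ \mapsto\ (v,w)^\uparrow,\ (v,w')^* & \text{if }w+w'>c(v),\ v\ne\text{root} & \langle\mathsf{overflow}\rangle\\[3pt]
(v,w),\ [p,d]\ \mapsto\ (v,w)^\uparrow,\ [p,d] & & \langle\mathsf{join}\rangle\\[3pt]
(v,w)^\uparrow,\ \circ\ \mapsto\ [p,\sigma(v)w],\ (p,w^+) & & \langle\mathsf{lift}\rangle\\[3pt]
[v,d],\ [v,e]\ \mapsto\ [v,d+e],\ (v,-z) & \text{if }|d+e|\le c(v) & \langle\mathsf{cancel}\rangle
\end{array}
$$

In ⟨overflow⟩ the second agent is unchanged. In ⟨cancel⟩ we set

$$z:=d^++e^+-(d+e)^+=\tfrac12\bigl(|d|+|e|-|d+e|\bigr).\tag{2}$$

So $z=\min(|d|,|e|)$ if $d$ and $e$ have opposite signs, and $z=0$ otherwise. All resulting weights respect the capacities.

A rule applies to two agents in whichever order they meet. If both orders match, the initiator takes the first position. All other interactions change nothing. A configuration is *terminal* if no rule applies to any pair.

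The rules follow the identity $\max(a,b)=a+b-\min(a,b)$. Rule ⟨lift⟩ passes all positive weight to the parent and records the side it came from. When records of opposite sign cancel, a negative carry retracts the excess.

**Lemma 5.1.** *The tournament layer has at most $914K$ states. In every fair run it settles in a terminal configuration.*

**Supply of idle agents.** Rule ⟨lift⟩ needs an idle agent, so the tournament could conceivably stop half-way. The next lemma, which is the heart of the proof, excludes this.

**Lemma 5.2.** *A reachable terminal configuration contains no ready carry.*

*Proof.* Fix a finite run from an initial configuration to a terminal configuration $C$, and assume that $C$ contains a ready carry. We show that $C$ also contains an idle agent. Then ⟨lift⟩ applies, a contradiction.

Call an inner node *live* if a carry at one of its children became ready at some point of the run. Call a leaf live if its parent is live. Inner nodes that are not live never hold a token, and weight is only lifted from live nodes to live nodes.

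Let $m(v)$ be the sum of $x(i)$ over the live leaves $i$ in the subtree of $v$, and let $m:=m(\text{root})$. By assumption there is a live inner node. One of minimal height has a child that held a carry, and this child must be a leaf. Hence $m>0$.

*Step 1: The tokens at a live inner node $v$ have total absolute weight at most $3m(v)$.*

For a live node $v$, consider all carries placed at $v$ initially, by ⟨lift⟩, or by ⟨cancel⟩. Let $P(v)$ be the total weight of the positive ones and $N(v)$ the total absolute weight of the negative ones. For other nodes let $P(v):=N(v):=0$.

Rule ⟨pack⟩ increases neither the positive nor the negative total at a node. So at any time, the positive weight lifted from a live node $v$ plus the positive weight of the carries still at $v$ is at most $P(v)$. The same holds for negative weight and $N(v)$.

Let $v$ be a live inner node with children $\ell,r$, and let $B(v)$ be the total absolute weight of its balances in $C$. Only ⟨lift⟩ brings positive weight to $v$. By (2), a ⟨cancel⟩ that emits $(v,-z)$ lowers the total absolute weight of the balances by $2z$. Therefore

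$$P(v)\le P(\ell)+P(r),\qquad B(v)+2N(v)\le P(\ell)+N(\ell)+P(r)+N(r).$$

At a leaf $i$ we have $P(i)=m(i)$ and $N(i)=0$. Induction on the height yields

$$P(v)\le m(v),\qquad N(v)\le m(v),\qquad B(v)+2N(v)\le2m(v).\tag{3}$$

In particular, $P(v)+N(v)+B(v)\le3m(v)$.

*Step 2: A live node $v$ of height $h\ge1$ satisfies $m(v)>c_{h-1}$.*

Consider the first time that a carry at a child of $v$ becomes ready, and let $u$ be this child. There is no balance at $v$ yet, so the rule used is ⟨overflow⟩. Hence $c_{h-1}<P(u)\le m(u)\le m(v)$.

*Step 3: $C$ contains fewer than $n$ tokens.*

A *pile* is the set of all carries at a node, or the set of all balances at a node. Since neither ⟨pack⟩ nor ⟨cancel⟩ applies in $C$, a pile at $v$ has at most one token whose absolute weight is at most $c(v)/2$. So a pile of total absolute weight $W$ has at most $1+2W/c(v)$ tokens.

By Steps 1 and 2, a live node $v$ of height $h\ge1$ holds at most

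$$2+\frac{6m(v)}{c_h}\le m(v)\Bigl(\frac2{c_{h-1}}+\frac6{c_h}\Bigr)$$

tokens. The carries at a leaf $i$ are positive and have total weight at most $x(i)$. So the two leaves below a live node $v$ of height $1$ hold at most $2+2m(v)/c_0\le4m(v)/c_0$ tokens together.

The numbers $m(v)$ of any one height sum to $m$. By (1), the number of tokens at live nodes is thus at most

$$m\Bigl(\frac4{c_0}+\sum_{h=1}^H\Bigl(\frac2{c_{h-1}}+\frac6{c_h}\Bigr)\Bigr)\le8m\sum_{h=0}^H\frac1{c_h}<m.$$

A leaf $i$ that is not live holds at most $x(i)$ tokens, which accounts for at most $n-m$ further tokens. So some agent is idle. ∎

**The normal form.** Fix a reachable terminal configuration. A node is *used* if it holds a balance or is a leaf $i$ with $x(i)>0$. A *summit* is a used node that is the root or has an unused parent. Define

$$
\operatorname{val}(v):=\begin{cases}x(v)&\text{if $v$ is a leaf},\\ \max(\operatorname{val}(\ell),\operatorname{val}(r))&\text{if $v$ is used and has left child $\ell$ and right child $r$},\\ 0&\text{if $v$ is an unused inner node}.\end{cases}
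$$

Intuitively, the used nodes form a forest of completed tournaments, and each summit stores the best count of its tournament.

**Lemma 5.3.** *In a reachable terminal configuration the following hold.*

1. *Every balance at a node with children $\ell,r$ has the same sign (negative, zero or positive) as $\operatorname{val}(\ell)-\operatorname{val}(r)$.*
2. *The nodes that hold carries are exactly the summits. The carries at a summit $v$ are positive and sum to $\operatorname{val}(v)$. Only the root can hold more than one.*
3. *Every node has value at most $M$, and some summit has value $M$.*

### 5.2 Identifying the Winners

**The leader.** We add a selector whose key is the weight of the agent's carry, or $-\infty$ if it has none. Its selected agents are called *leaders*.

**Marks.** Next we give each agent a bit, its *mark*, which is initially false. The intention is that a token at $v$ is marked iff $\operatorname{val}(v)=M$.

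An agent is a *witness* for a node $v$ in two cases:

- It holds a carry at $v$. Its *verdict* on $v$ is then its mark.
- It holds a balance $[p,d]$ at the parent of $v$. Its verdict on $v$ is then true iff it is marked and $\sigma(v)d\ge0$.

Marks change by the following two rules.

- (a) Suppose that exactly one of the two interacting agents is a leader, and that it holds a carry $(u,w)^*$. Then each of the two that holds a carry $(v,w')^*$ sets its mark to true if $v=u$ or $w'=w$, and to false otherwise.
- (b) An agent that holds a balance at $v$ and meets a witness for $v$ sets its mark to that witness's verdict on $v$.

An agent *announces* a colour $i$ if it is a witness for the leaf $i$ with a true verdict. This depends only on its state.

**Proposition 5.4.** *The three layers have fewer than $7500\,k$ states together, and they settle in every fair run. Afterwards every used node has a witness, and every witness for a node $v$ has a true verdict iff $\operatorname{val}(v)=M$. In particular, the announced colours are exactly the winners.*

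*Proof.* There are at most $4\cdot914K<7500\,k$ states. By Lemmata 5.1 and 4.1, from some time on the tournament is fixed and terminal, and there is a fixed unique leader. It holds a carry of maximal weight. Call the mark of a token at $v$, or a verdict on $v$, *correct* if it is true exactly when $\operatorname{val}(v)=M$.

We first show that rule (a) now writes only correct marks. We use Lemma 5.3 and distinguish two cases.

- *The root holds at most one carry.* Then every summit holds exactly one carry, whose weight is its value. So the leader's weight is $M$, and rule (a) marks exactly the carries of weight $M$.
- *The root holds at least two carries.* Any two of them sum to more than $c_H$, since ⟨pack⟩ does not apply. By (1), one of them exceeds the capacity, and hence the value, of every other summit. So the leader holds a carry at the root, and the root is the only summit of value $M$. Rule (a) marks exactly the carries at the root.

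By fairness, the marks of all carries are eventually correct forever.

A used node has a witness: a carry if it is a summit, and a balance at its parent otherwise. We claim that a witness with a correct mark gives a correct verdict. For a carry this is immediate. For a balance at the parent $p$ of $v$, note that $\operatorname{val}(v)=M$ iff $\operatorname{val}(p)=M$ and the value of $v$ is at least that of its sibling. By Lemma 5.3(1), this is what the verdict says.

We now treat the balances by induction from the root downwards. The witnesses for $v$ hold carries or balances at the parent of $v$, so their marks are eventually correct forever. After that, each balance at $v$ meets a witness, receives the correct mark by rule (b), and keeps it. Idle agents do not change their marks, so the layer settles. Finally, every winner is a used leaf and so has a witness. ∎

### 5.3 Spreading the Output

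*Proof of Theorem 1.1.* Add a selector whose key is $-i$ if $i$ is the least colour that the agent announces, and $-\infty$ if it announces none. Call its selected agents *speakers*. Then add an output register with values in $[k]$, initialised to the agent's colour. Whenever exactly one of two interacting agents is a speaker and it announces some colour, both set their output to the least colour it announces.

By Proposition 5.4 and Lemma 4.1, in every fair run there is eventually a fixed unique speaker, and the least colour it announces is the least winner. Every other agent meets it later. From then on all outputs equal the least winner and no register changes.

The number of states is less than $7500\,k\cdot2\cdot k$. The matching lower bound is Corollary 3.2. ∎

## 6 Extensions

**Ties.** Since all winners are announced, other conventions for ties cost only a constant factor.

**Proposition 6.1.** *Each of the following tasks has a silent protocol with $O(k^2)$ states under adversarial scheduling.*

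1. *All agents output the winner if it is unique, and "tie" otherwise.*
2. *Every agent outputs whether its own input colour is a winner.*

**Arbitrary communication graphs.** Suppose that the agents are the vertices of an unknown connected graph and that only neighbours can meet. A schedule is now pseudo-stochastic if every finite sequence of oriented edges occurs infinitely often as a block. Letting the states travel through the graph, in the spirit of [1], gives the following.

**Proposition 6.2.** *There is a protocol with fewer than $15000\,k^2$ states that solves plurality on all connected graphs under pseudo-stochastic scheduling.*

This is again asymptotically optimal, because cliques are among these graphs.

**Running time.** The protocol also runs in polynomial time under random scheduling.

**Proposition 6.3.** *If pairs are drawn independently and uniformly at random, the protocol of Theorem 1.1 reaches its final configuration after $O(n^3\log k)$ interactions in expectation.*

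## 7 Conclusion

We have shown that plurality has state complexity $\Theta(k^2)$, and that adversarial scheduling costs only a constant factor over pseudo-stochastic scheduling. Finding the winners takes $\Theta(k)$ states, and the second factor $k$ pays for informing every agent. The leading constant remains open. Our protocol also uses the numbering of the colours and the distinction between initiator and responder, and we do not know whether $O(k^2)$ states suffice without them.

## A Proofs of Sections 3 and 4

*Proof of Lemma 3.1.* Let $x\ne x'$ be colour counts of the same size that reach the same multiset of states. There are colours $a,b$ with $x(a)>x'(a)$ and $x(b)<x'(b)$. Choose a colour count $y$, supported on $\{a,b\}$, with $(x+y)(a)=(x+y)(b)+1$. Take it so large that $a$ and $b$ beat all other colours in both $x+y$ and $x'+y$. Then $a$ is the unique winner of $x+y$, and $b$ is the unique winner of $x'+y$.

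By leaving the added agents out of a finite prefix of the schedule, both inputs reach the same configuration, up to renaming agents. Continue both runs with the same pseudo-stochastic schedule. The resulting runs are pseudo-stochastic and eventually have the same outputs, a contradiction. ∎

*Proof of Corollary 3.2.* Let $Q_j$ be the set of states with output $j$. Consider the colour counts of size $n$ with $x(i)\le n/(2k)$ for all $i\ne j$. There are at least $(n/(2k))^{k-1}$ of them. Each has the unique winner $j$, and so reaches a multiset of size $n$ over $Q_j$.

There are at most $(n+1)^{|Q_j|-1}$ such multisets. By Lemma 3.1, letting $n\to\infty$ gives $|Q_j|\ge k$. The $k$ sets $Q_j$ are disjoint. ∎

*Proof of Lemma 4.1.* At least one agent is always selected. Once the keys are fixed, every change either lowers the number of selected agents or moves a selection to a strictly larger key. So the layer settles. If two agents then remained selected, or if the selected agent did not have maximal key, fairness would force another change. ∎

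## B Proofs of Section 5

*Proof of Lemma 5.1.* A node $v$ contributes at most $4c(v)$ carries and $2c(v)+1$ balances. We have $\sum_{h\ge0}(h+1)(h+2)2^{-h}=16$ and $(H+1)(H+2)\le3K$. Hence

$$\sum_vc(v)\le8\cdot16K+8(H+1)(H+2)\le152K.$$

With $2K-1$ nodes and one idle state, this gives at most $6\cdot152K+2K=914K$ states.

For each height $h=0,\dots,H$ in turn, list three numbers: the balances, the carries, and the waiting carries at that height. Every rule decreases the resulting vector lexicographically:

- ⟨pack⟩ and ⟨lift⟩ lower the number of carries at the height of $v$.
- ⟨overflow⟩ and ⟨join⟩ lower the number of waiting carries at that height.
- ⟨cancel⟩ lowers the number of balances at that height.

In each case all earlier entries are unchanged. So rules are applied only finitely often, and by fairness the last configuration is terminal. ∎

*Proof of Lemma 5.3.* Fix a run leading to the configuration. At any time, let $a(v)$ be the signed sum of the weights lifted from $v$ so far, and let $s(v)$ be the sum of the weights of the carries at $v$. For every leaf $i$ we have $a(i)+s(i)=x(i)$. For an inner node $v$ with children $\ell,r$ and balances of weights $d_1,\dots,d_t$ we claim

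$$\sum_jd_j=a(\ell)-a(r),\qquad a(v)+s(v)=a(r)+\sum_jd_j^+.\tag{4}$$

Initially all terms are zero. Only the following steps affect them.

- Lifting $w$ from $\ell$ adds $w$ to both sides of the first equation and $w^+$ to both sides of the second.
- Lifting $w$ from $r$ adds $-w$ to both sides of the first equation and $w^+=w+(-w)^+$ to both sides of the second.
- ⟨cancel⟩ at $v$ preserves $\sum_jd_j$ and, by (2), subtracts $z$ from both sides of the second equation.
- Packing at $v$ and lifting from $v$ preserve $a(v)+s(v)$.

This proves (4).

Now consider the terminal configuration. Any two tokens in the same pile at $v$ have a sum of absolute value greater than $c(v)$. So they are nonzero and have the same sign. In particular $\sum_jd_j^+=(\sum_jd_j)^+$, and (4) gives $a(v)+s(v)=\max(a(\ell),a(r))$.

We show $a(v)+s(v)=\operatorname{val}(v)$ by induction on the height. It holds at the leaves. No rule removes the last balance of a node. So nothing was ever lifted to an unused inner node $v$; it never held a carry, and $a(v)=s(v)=0$.

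If $v$ is a used inner node, then its children hold no carries. Indeed, ready ones are excluded by Lemma 5.2, and waiting ones would enable ⟨join⟩. Thus $a(\ell)=\operatorname{val}(\ell)$ and $a(r)=\operatorname{val}(r)$, which completes the induction. Since all balances at $v$ have the sign of their sum, part 1 follows from (4).

For part 2, observe that only used nodes ever hold carries. A used inner node has received a carry from a child, so it has a used child. By induction, all used nodes have positive value. Children of used nodes hold no carries, so carries occur only at summits.

Nothing was lifted from a summit $v$, so $s(v)=\operatorname{val}(v)>0$. Hence $v$ holds carries, and they are all positive. Two of them at a node other than the root would enable ⟨overflow⟩, because neither is ready.

For part 3, the bound $\operatorname{val}(v)\le M$ is immediate from the definition. Start at a winner and move up for as long as the parent is used. Values do not decrease along this path, so it ends in a summit of value $M$. ∎

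## C Proofs of Section 6

*Proof of Proposition 6.1.* For task 1, take the layers up to the speaker. Add a selector whose key is the greatest announced colour, or $-\infty$ if there is none, and call its selected agents *deputies*. Add a tie bit as well.

Suppose that an interaction involves exactly one speaker and exactly one deputy, possibly the same agent, and that both announce a colour. Then the speaker sets its tie bit to true if its least announced colour differs from the deputy's greatest, and to false otherwise. By Proposition 5.4 and Lemma 4.1, these colours are eventually the least and the greatest winner, so the speaker's bit settles correctly. The output layer works as before, but writes "tie" when that bit is set.

For task 2, extend the layers of Proposition 5.4 by the agent's input colour $i$ and an output bit. Whenever the agent interacts and it or its partner is a witness for $i$, it copies the verdict on $i$, preferring its own. The leaf $i$ is used. So eventually it has a witness, and all verdicts on it are correct. ∎

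*Proof of Proposition 6.2.* Take the protocol of Theorem 1.1 and let the two agents exchange their states after every interaction. View the states as carried by pebbles, one per vertex. Selecting an edge makes two pebbles interact by the original protocol and swap places.

There is a finite sequence of edges during which all pairs of pebbles meet. To construct it, take the pairs in turn, and move the first pebble towards the second along a shortest path. The movements do not depend on the states or names of the pebbles, so this sequence works from every placement.

A pseudo-stochastic schedule contains the sequence infinitely often. The pebbles therefore perform a fair run of the original protocol, and eventually all of them carry the correct output forever. ∎

*Proof of Proposition 6.3.* The bounds (3) hold for every finite run, since their proof does not use terminality. So at each height at most $2n$ carries are placed initially, by ⟨lift⟩, or by ⟨cancel⟩. This bounds the applications of each rule, per height:

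- ⟨pack⟩ and ⟨lift⟩ lower the number of carries, so together they occur at most $2n$ times.
- ⟨cancel⟩ lowers the number of balances, which only ⟨lift⟩ increases, so it occurs at most $2n$ times.
- At most $4n$ waiting carries arise, including those made by ⟨pack⟩, so ⟨overflow⟩ and ⟨join⟩ together occur at most $4n$ times.

Thus rules are applied at most $8n(H+1)$ times. In a non-terminal configuration, each interaction applies a rule with probability at least $2/n^2$. So the tournament settles after $O(n^3\log k)$ expected interactions.

For a selector with fixed keys, add the number of selected agents to the number of selected agents with non-maximal key. This sum is at most $2n$ and never increases. While it exceeds $1$, it decreases with probability at least $2/n^2$ per interaction. So each selector needs $O(n^3)$ further expected interactions.

Finally, all pairs meet within $O(n^2\log n)$ expected interactions. By the proofs of Proposition 5.4 and Theorem 1.1, the marks need $H+1$ such periods and the outputs need one. Summing over the layers gives the bound. ∎
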